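\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{corollary}
\declaretheorem[numberlike=theorem]{observation}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\vin}{^{\mathrm{in}}}
\newcommand{\vout}{^{\mathrm{out}}}

\title{Bidirected Reachability with a Stack and a Counter\\ in Polynomial Time via Energy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the complexity of reachability in bidirected one-dimensional pushdown vector addition systems, a problem known in program analysis as bidirected $\mathcal D_k\odot\mathcal D_1$ reachability. Such a system is a finite graph whose edges operate on a stack and on a counter that has to stay nonnegative, and every edge can be undone by an opposite edge. The problem was known to be $\mathsf P$-hard and to lie in $\mathsf{PSPACE}$.

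We give three results. First, we solve the problem for a system with $n$ states by solving $n^2+1$ energy games of polynomial size. Together with the recent polynomial time algorithms for mean-payoff games, this shows that the problem is $\mathsf P$-complete. Second, we show that the games cannot be avoided: energy games reduce to the problem in logarithmic space, even with two stack symbols and counter updates in $\{-1,0,+1\}$. Third, we extend the algorithm to systems with arbitrarily many additional counters over the integers. All algorithms are deterministic, and all numbers may be given in binary.
\end{abstract}

\section{Introduction}
Dyck reachability is a graph problem that underlies many static program analyses. The edges of a graph carry parentheses, and a path counts only if its parentheses are balanced. One family of parentheses can match procedure calls with returns, and a second family can match writes to fields with reads. Balancing both families at once is undecidable~\cite{Rep00}. Two standard relaxations are to make the graph \emph{bidirected}, so that every step can be undone, and to forget the types of the parentheses in one family, so that its stack becomes a counter~\cite{LZR21,KP22}.

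Applying both relaxations gives a bidirected one-dimensional pushdown vector addition system with states, or \emph{bidirected 1-PVASS}. A token moves through a finite graph and carries a stack and a counter. An edge pushes a symbol, pops a symbol, or adds an integer to the counter, and each edge comes with a reverse edge of opposite effect. The counter may never become negative. The reachability problem asks whether the token can get from one given state and counter value to another, starting and ending with an empty stack.

This problem is $\mathsf P$-hard~\cite{GMZ22} and lies in $\mathsf{PSPACE}$~\cite{GMPSZ22}. As far as we know, neither bound has been improved since 2022. We close the gap by showing that the problem, although it has only one player, is equivalent to two-player energy games.

\paragraph{Interleaved Dyck Reachability.}
With a stack alone, bidirected reachability takes almost linear time~\cite{CCP18}. Li, Zhang, and Reps~\cite{LZR21} gave a polynomial time algorithm for two counters with unit updates ($\mathcal D_1\odot\mathcal D_1$). Kjelstr{\o}m and Pavlogiannis~\cite{KP22} proved that the problem is undecidable for two stacks ($\mathcal D_k\odot\mathcal D_k$), and decidable for the remaining case of a stack and a counter ($\mathcal D_k\odot\mathcal D_1$).

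\paragraph{Pushdown Vector Addition Systems.}
The closest earlier work is by Ganardi, Majumdar, Pavlogiannis, Sch\"utze, and Zetzsche~\cite{GMPSZ22}. They proved that bidirected reachability is decidable for a stack and any number of counters. For one counter they gave the $\mathsf{PSPACE}$ algorithm mentioned above. It repeatedly improves a few bounds on counter values for each pair of states, and it takes polynomial time if the stack height is polynomially bounded. In general, exponential height is needed. If counters may become negative, bidirected reachability is in $\mathsf P$, as shown by Ganardi, Majumdar, and Zetzsche~\cite{GMZ22}. Without bidirectedness, reachability in 1-PVASS is $\mathsf{PSPACE}$-hard~\cite{EHL21}, and its decidability was proved only recently~\cite{BC25}.

\paragraph{Energy Games.}
In an energy game~\cite{CAHS03,BFLMS08}, Alice and Bob move a token through a weighted graph, and Alice has to keep the accumulated weight nonnegative. These games lie in $\mathsf{NP}\cap\mathsf{coNP}$ and are polynomial-time equivalent to mean-payoff games~\cite{BFLMS08,BCDGR11}. In 2026, OpenAI obtained a quasipolynomial algorithm for mean-payoff games~\cite{OAI26} and also a polynomial one; see Comin~\cite{Com26} for an account and explicit bounds. Forster, Skarlatos, and de~Vos~\cite{FSV23} studied special cases of energy games and related the case where Alice owns every vertex to Dyck reachability. Their algorithm for that case is our starting point.

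\subsection{Our Results and Techniques}
\paragraph{Upper Bound.}
Our main result reduces reachability to energy games.

\begin{restatable}{theorem}{ThmUpper}\label{thm:upper}
Reachability in a bidirected 1-PVASS with $n$ states can be decided deterministically in polynomial time, plus the time to solve $n^2+1$ energy games of polynomial size.
\end{restatable}

With the classical bounds for energy games, this already improves $\mathsf{PSPACE}$ to $\mathsf{NP}\cap\mathsf{coNP}$. With the polynomial time algorithm for mean-payoff games (Theorem~\ref{thm:games}) and the known $\mathsf P$-hardness, it settles the complexity.

\begin{corollary}\label{cor:main}
Reachability in bidirected 1-PVASS is $\mathsf P$-complete.
\end{corollary}

The all-Alice algorithm of~\cite{FSV23} has two phases. It first finds the set $Z$ of vertices from which one can continue forever without initial energy. Outside $Z$ there are no positive cycles, so one shortest path computation finishes the job (a similar step appears in~\cite{BC12}). We make the same split on the infinite set of configurations. Our set $Z$ consists of the configurations from which the counter can be pumped up. Inside $Z$, the nonnegativity constraint is irrelevant. This was already used in~\cite{KP22,GMPSZ22}, and the latter paper also tracks the counter value needed for pumping. Outside $Z$ there are no positive cycles, and by reversal no negative ones. Thus all runs between two given states have the same weight.

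Two difficulties are new. First, a run is built from two subruns that both have to be feasible. Once the weights are known, we let Alice choose the decomposition and Bob choose the subrun to be checked. An energy game then takes the place of the shortest path computation, and it handles exponentially high stacks in one step. Second, the set $Z$ and the weights depend on each other, so neither can be computed first. We compute them together in rounds. The key lemma shows that $n^2$ rounds suffice, because a smallest run missed by the algorithm has at most one weight per pair of states in its decomposition.

\paragraph{Lower Bound.}
Our second result is a reduction in the other direction.

\begin{restatable}{theorem}{ThmLower}\label{thm:lower}
Deciding whether Alice wins an energy game with a given initial energy reduces in logarithmic space to reachability in bidirected 1-PVASS. This holds even for two stack symbols, weights in $\{-1,0,+1\}$, and counter value zero at both ends.
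\end{restatable}

The weights of the game are given in binary. Hence any polynomial time algorithm for bidirected $\mathcal D_2\odot\mathcal D_1$ reachability also solves mean-payoff games in polynomial time, and every proof of Corollary~\ref{cor:main} has to contain or use such a result.

\paragraph{Integer Counters.}
Finally, we add counters that may become negative. This allows one to approximate a system with many counters by keeping any one of them exact. We know of no earlier polynomial space bound for this model.

\begin{restatable}{theorem}{ThmInteger}\label{thm:integer}
Reachability in bidirected 1-PVASS with $d$ additional integer counters, where $d$ is part of the input, can be decided in polynomial time with an oracle for energy games. Consequently, it is $\mathsf P$-complete.
\end{restatable}

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains the definitions and the results that we cite. Section~\ref{sec:rules} introduces rule systems, the form of energy games used in both reductions. Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:integer} prove the three theorems in order. The proofs of two standard reductions are in Appendix~\ref{app:missing}.

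\section{Preliminaries}\label{sec:prelim}
We write $\N=\{0,1,2,\dots\}$. Numbers are encoded in binary.

\paragraph{Systems.}
A \emph{1-PVASS} has a set $Q$ of $n$ states, a stack alphabet $\Gamma$, and $m$ edges of three kinds. These are \emph{counter edges} $(p,w,q)$ of weight $w\in\Z$, \emph{push edges} $(p,a,q)$, and \emph{pop edges} $(p,\bar a,q)$, where $p,q\in Q$ and $a\in\Gamma$. Push and pop edges have weight zero, and $W\geq1$ bounds the absolute values of the weights. The edges $(p,w,q)$ and $(q,-w,p)$ are \emph{reverses} of each other, and so are $(p,a,q)$ and $(q,\bar a,p)$. The system is \emph{bidirected} if it contains the reverse of each of its edges. All our systems are bidirected. Edges that change both the stack and the counter, as in~\cite{GMPSZ22}, can be subdivided to fit this definition.

A path is \emph{well-matched} if it is empty, a single counter edge, a concatenation of two well-matched paths, or a well-matched path enclosed by a push and a pop of the same symbol. We write $w(\pi)$ for the total weight of a path $\pi$, and $\bar\pi$ for its reverse.

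A \emph{configuration} is a pair $(p,x)\in Q\times\N$. A \emph{run} from $(p,x)$ to $(q,y)$ is a well-matched path $\pi$ from $p$ to $q$ such that $w(\pi)=y-x$ and $x+w(\pi')\geq0$ for every prefix $\pi'$ of $\pi$. If there is such a run, we write $(p,x)\sim(q,y)$. The \emph{reachability problem} asks whether $(s,x)\sim(t,y)$ for two given configurations. We use two properties throughout. Since runs can be reversed, $\sim$ is an equivalence relation. Moreover, a run from $(p,x)$ to $(q,y)$ is also a run from $(p,x+1)$ to $(q,y+1)$.

The problem without the nonnegativity constraint is known to be easy. The following statement is also a consequence of Lemma~\ref{lem:coset}, whose proof does not use it.

\begin{theorem}[\cite{GMZ22}]\label{thm:relaxed}
Given a bidirected 1-PVASS, states $s,t$, and $\delta\in\Z$, one can decide in polynomial time whether there is a well-matched path of weight $\delta$ from $s$ to $t$.
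\end{theorem}

\paragraph{Energy Games.}
A \emph{game graph} is a directed graph $G=(V,E,w)$ with integer weights, in which each vertex has an outgoing edge and is owned by Alice or Bob. A play starts at a vertex with an initial energy in $\N$. The owner of the current vertex picks an outgoing edge, whose weight is added to the energy, and this repeats forever. Alice wins if the energy is never negative. We write $e^*(v)\in\N\cup\{\infty\}$ for the least initial energy with which she has a winning strategy from $v$. \emph{Solving} the game means computing $e^*$.

If $e^*(v)>x$, then Bob wins from $v$ against initial energy $x$ with a \emph{positional} strategy, that is, by fixing one edge at each of his vertices~\cite{BFLMS08}.

An energy game can be solved with polynomially many calls to an algorithm for mean-payoff games~\cite{BFLMS08}. The values of a mean-payoff game can be computed with $O(|E|+|V|^{181})$ arithmetic operations on numbers of polynomial length~\cite[Theorem~1]{Com26}. This gives the following theorem, which we use only to remove the oracle from our reductions.

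\begin{theorem}[\cite{BFLMS08,Com26}]\label{thm:games}
Energy games can be solved deterministically in polynomial time.
\end{theorem}

\section{Rule Systems}\label{sec:rules}
In this section, we rephrase energy games in terms of finite derivations. A \emph{rule system} consists of \emph{symbols} and of \emph{rules}
\[
X\ \leftarrow_c\ (Y_1,w_1),\dots,(Y_j,w_j).
\]
Here $j\geq0$, the symbol $X$ is the \emph{head}, the symbols $Y_i$ are the \emph{premises}, the $w_i\in\Z$ are their \emph{offsets}, and $c\in\N$ is the \emph{guard}. We omit the guard if it is zero.

A \emph{claim} $\langle X,x\rangle$ consists of a symbol $X$ and a \emph{level} $x\in\N$. A \emph{derivation} is a finite tree of claims in which a rule is applied at each node. Applying the rule above at $\langle X,x\rangle$ requires that $x\geq c$ and that the children are $\langle Y_1,x+w_1\rangle,\dots,\langle Y_j,x+w_j\rangle$. In particular, all levels are nonnegative. A claim is \emph{derivable} if it is the root of a derivation.

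Let $\ell(X)\in\N\cup\{\infty\}$ be the least level at which $X$ is derivable. Adding one to all levels preserves a derivation, so $\langle X,x\rangle$ is derivable if and only if $x\geq\ell(X)$. Derivations can be exponentially high. For example, the two rules $X\leftarrow_B$ and $X\leftarrow(X,1)$ give $\ell(X)=0$, but only with a derivation of height at least $B$.

A rule system is an energy game in which Alice chooses rules, Bob chooses premises, and Alice must also force the play to end. Such games are known to be equivalent to ordinary energy games~\cite{CDH17,HMR19}. The next two lemmas state this in the form we need, and we prove them to keep the paper self-contained.

\begin{lemma}\label{lem:rulestogame}
The function $\ell$ of a finite rule system can be computed in polynomial time, plus the time to solve one energy game of polynomial size.
\end{lemma}
\begin{proof}
Any finite tree of rules becomes a derivation when its root level is large enough. Hence we find the symbols with finite $\ell$ by repeatedly marking the head of a rule whose premises are all marked. We delete the other symbols and the rules that mention them. If a rule repeats a premise, we keep only its smallest offset. Let $N$ be the number of remaining symbols.

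The game has a vertex of Alice for each symbol, a vertex of Bob for each rule, and a sink with a loop of weight zero. For each rule $\rho$ as above, we add an edge $(X,\rho)$ of weight $0$, an edge from $\rho$ to the sink of weight $-Nc$, and edges $(\rho,Y_i)$ of weight $Nw_i-1$. We show that $\ell(X)=\lfloor e^*(X)/N\rfloor$ in two claims.

\textbf{Claim 1.} $e^*(X)\leq N\ell(X)+N-1$.\\
For each symbol $X$, fix a derivation of $\langle X,\ell(X)\rangle$ of least height $h(X)$. Sort the symbols by increasing $h$, let $r(X)\in\{0,\dots,N-1\}$ be the position of $X$, and set $f(X)=N\ell(X)+r(X)$. At $X$, Alice picks the rule at the root of the fixed derivation. Its guard satisfies $f(X)-Nc\geq0$. Each of its premises $(Y,w)$ satisfies $\ell(X)+w\geq\ell(Y)$. If this inequality is strict, then
\[
f(X)+Nw-1\geq N\ell(Y)+N-1\geq f(Y).
\]
Otherwise $h(Y)<h(X)$, so $r(Y)\leq r(X)-1$, and again $f(X)+Nw-1\geq f(Y)$. Thus, starting with $f(X)$, Alice has energy at least $f(Y)$ at each visit to a symbol $Y$, and she wins.

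\textbf{Claim 2.} $\langle X,x\rangle$ is derivable for $x=\lfloor e^*(X)/N\rfloor$.\\
Fix a winning strategy of Alice from $X$ with initial energy $Nx+N-1$, and unfold it into a possibly infinite tree of symbols. Consider a node $Y$ that is reached after $i$ rules, along offsets with sum $u$. We give it level $x+u$. The energy at this node is $N(x+u)+N-1-i$. If Alice now picks a rule with guard $c$, this energy is at least $Nc$, since Bob can move to the sink. Therefore $x+u\geq c+\lfloor i/N\rfloor$. So all levels are nonnegative and all guards hold. At depth $N\cdot\max_Y\ell(Y)$, every claim is derivable. We cut the tree at this depth and attach derivations of these claims.
\end{proof}

The converse is proved in Appendix~\ref{app:missing}.

\begin{restatable}{lemma}{LmGameToRules}\label{lem:gametorules}
Given a game graph, a vertex $s$, and $x\in\N$, one can compute in logarithmic space a rule system and a claim that is derivable if and only if $e^*(s)\leq x$.
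\end{restatable}

\section{The Upper Bound}\label{sec:upper}
In this section, we prove the main result.

\ThmUpper*

We first identify the configurations at which the counter is no obstacle. Then we describe these configurations and the runs by a single infinite rule system. Finally, we show how to find a part of this system that has polynomial size and suffices to answer every query.

\subsection{Pumpable Configurations}
A configuration $(p,x)$ is \emph{pumpable} if $(p,x)\sim(p,x+\mu)$ for some $\mu>0$. Let $Z$ be the set of pumpable configurations. Part~(d) of the next lemma is the pumping argument of~\cite{KP22,GMPSZ22}.

\begin{lemma}\label{lem:pump}
The set $Z$ has the following properties.
\begin{enumerate}
\item[(a)] If $(p,x)\sim(q,y)$ and $(p,x)\sim(q,y')$ with $y\neq y'$, then $(p,x)\in Z$.
\item[(b)] If $(p,x)\sim(q,y)$ and $(q,y)\in Z$, then $(p,x)\in Z$.
\item[(c)] If there is a push edge from $p$ to $p'$ and $(p',x)\in Z$, then $(p,x)\in Z$.
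\item[(d)] Let $(s,x)\in Z$. Then $(s,x)\sim(t,y)$ if and only if $(t,y)\in Z$ and there is a well-matched path of weight $y-x$ from $s$ to $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), we have $(p,x)\sim(q,y)\sim(q,y+\mu)\sim(p,x+\mu)$ for some $\mu>0$. For (a), say $y<y'$. Then $(q,y)\sim(q,y')$, so $(q,y)\in Z$ and (b) applies. For (c), enclose a pumping run at $(p',x)$ by the push edge and its reverse.

In (d), the conditions are necessary by (b). Suppose that they hold, with $(s,x)\sim(s,x+\mu)$ and $(t,y)\sim(t,y+\nu)$ for $\mu,\nu>0$. For large $j$, the given path is a run from $(s,x+j\mu\nu)$. Hence $(s,x)\sim(s,x+j\mu\nu)\sim(t,y+j\mu\nu)\sim(t,y)$.
\end{proof}

\subsection{A Rule System for Runs}
A \emph{summary} is a triple $(p,\delta,q)\in Q\times\Z\times Q$, and it stands for a run of weight $\delta$ from $p$ to $q$. We take all summaries as symbols, with the following rules.
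\begin{align*}
\text{(R1)}&& (p,0,p)&\leftarrow && \text{for each state $p$,}\\
\text{(R2)}&& (p,w,q)&\leftarrow_{\max\{0,-w\}} && \text{for each counter edge $(p,w,q)$,}\\
\text{(R3)}&& (p,\delta+\delta',q)&\leftarrow ((p,\delta,r),0),\ ((r,\delta',q),\delta) && \text{for all $p,q,r,\delta,\delta'$,}\\
\text{(R4)}&& (p,\delta,q)&\leftarrow ((p',\delta,q'),0) && \text{for edges $(p,a,p')$, $(q',\bar a,q)$.}
\end{align*}
These are the four cases in the definition of a well-matched path, and the level of a claim is the counter value at the start of the corresponding subpath. An induction in each direction gives the following.

\begin{observation}\label{obs:runs}
The derivations of $\langle(p,\delta,q),x\rangle$ describe exactly the runs from $(p,x)$ to $(q,x+\delta)$.
\end{observation}

We say that this claim \emph{starts} at $(p,x)$. Next, we add a symbol $[p]$ for each state $p$, with rules that mirror parts (a), (b), and (c) of Lemma~\ref{lem:pump}.
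\begin{align*}
\text{(P1)}&& [p]&\leftarrow ((p,\delta,q),0),\ ((p,\delta',q),0) && \text{for $\delta\neq\delta'$,}\\
\text{(P2)}&& [p]&\leftarrow ((p,\delta,q),0),\ ([q],\delta) && \text{for each summary $(p,\delta,q)$,}\\
\text{(P3)}&& [p]&\leftarrow ([p'],0) && \text{for each push edge $(p,a,p')$.}
\end{align*}
By induction on derivations, the lemma shows that these rules are sound.

\begin{observation}\label{obs:sound}
If $\langle[p],x\rangle$ is derivable, then $(p,x)\in Z$.
\end{observation}

We call the whole rule system $\R$. For a finite set $T$ of summaries, $\R(T)$ is the finite subsystem with the symbols $T\cup\{[p]:p\in Q\}$ and all rules that mention only these symbols.

\subsection{Finding the Relevant Summaries}
\paragraph{Algorithm.}
Let $K=n^2$, and let $T_0$ be the set of heads of the rules (R1) and (R2). For $i=0,\dots,K$, we perform the following steps, skipping the last two when $i=K$.
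\begin{enumerate}
\item Compute the least levels $\ell_i$ of $\R(T_i)$ by Lemma~\ref{lem:rulestogame}. Write $z_i(p)=\ell_i([p])$, and set $\ell_i=\infty$ for summaries outside $T_i$.
\item Let $L_i=\{(p,\delta,q)\in T_i:\ \ell_i(p,\delta,q)<z_i(p)\}$.
\item Obtain $T_{i+1}$ from $T_i$ by adding the head of each rule (R3) or (R4) of $\R$ whose premises all lie in $L_i$.
\end{enumerate}
So a summary produces new ones only if it is available below the level at which its first state is known to be pumpable. The sets $T_i$ grow with $i$, and hence $\ell_i$ and $z_i$ can only decrease.

\paragraph{Analysis of the algorithm.}
We first bound the size of the games.

\begin{lemma}\label{lem:size}
Each set $T_i$ contains $O(m+n^6)$ summaries, whose weights have $O(n^2+\log W)$ bits.
\end{lemma}
\begin{proof}
Suppose that $L_i$ contains $(p,\delta,q)$ and $(p,\delta',q)$ with $\delta\neq\delta'$. Then (P1) gives $z_i(p)\leq\max\{\ell_i(p,\delta,q),\ell_i(p,\delta',q)\}$, contrary to the definition of $L_i$. Thus $L_i$ has at most one summary for each pair of states. A round therefore adds at most $n^3$ summaries by (R3) and at most $n^4$ by (R4). It at most doubles the largest absolute weight, so all weights are bounded by $2^KW$.
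\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:complete}
If $(p,x)\sim(q,x+\delta)$ and $x<z_K(p)$, then $\ell_K(p,\delta,q)\leq x$.
\end{lemma}
\begin{proof}
Call a claim $\langle(p,\delta,q),x\rangle$ \emph{low} if $x<z_K(p)$, and \emph{found} if it is derivable in $\R(T_K)$. Suppose that the lemma fails. By Observation~\ref{obs:runs}, some claim is derivable in $\R$ and low, but not found. Among all derivations of such claims, let $D$ be one with the fewest nodes. It uses only the rules (R1)--(R4). By minimality, every low node of $D$ other than the root is found. We reach a contradiction in three claims.

\textbf{Claim 1.} Every node of $D$ is low.\\
The root is low, so it suffices to consider the children of a low node $\langle(p,\delta,q),x\rangle$. If the node applies (R4), its child is $\langle(p',\delta,q'),x\rangle$, and there is a push edge from $p$ to $p'$. By (P3) we have $x<z_K(p)\leq z_K(p')$, so the child is low.

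If the node applies (R3), its children are $\langle(p,\delta_1,r),x\rangle$ and $\langle(r,\delta_2,q),x+\delta_1\rangle$. The first child is low, since it starts at $(p,x)$. Hence it is found. If the second child were not low, then $\langle[r],x+\delta_1\rangle$ would be derivable in $\R(T_K)$. Rule (P2) would then give $z_K(p)\leq x$, which is false.

\textbf{Claim 2.} At most $n^2+1$ different summaries occur in $D$.\\
Consider two nodes $\langle(p,\delta,q),x\rangle$ and $\langle(p,\delta',q),x'\rangle$ other than the root, with the same states and $x\leq x'$. By Claim~1 both are found, so both summaries are derivable in $\R(T_K)$ at level $x'$. If $\delta\neq\delta'$, then (P1) gives $z_K(p)\leq x'$, although the second node is low. So the nodes other than the root carry at most one summary for each pair of states.

\textbf{Claim 3.} If $i<K$ and some summary of $D$ is missing from $T_i$, then $T_{i+1}\setminus T_i$ contains a summary of $D$.\\
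Take a deepest node whose summary is not in $T_i$. Since $T_0\subseteq T_i$, it applies (R3) or (R4). Let $\langle(p,\delta,q),x\rangle$ be any of its children. The subtree of this child is a derivation in $\R(T_i)$. Together with Claim~1, we get
\[
\ell_i(p,\delta,q)\leq x<z_K(p)\leq z_i(p).
\]
Thus the summaries of all children lie in $L_i$, and the summary of the node is added to $T_{i+1}$.

The summary of a leaf of $D$ lies in $T_0$. By Claim~2, at most $n^2=K$ summaries of $D$ are missing from $T_0$, and by Claim~3 none is missing from $T_K$. Therefore $D$ is a derivation in $\R(T_K)$, and its root is found, a contradiction.
\end{proof}

It follows that the algorithm computes $Z$ exactly, along with all reachable pairs outside $Z$.

\begin{lemma}\label{lem:exact}
We have $Z=\{(p,x):x\geq z_K(p)\}$. Moreover, if $(p,x)\notin Z$, then $(p,x)\sim(q,y)$ if and only if $\ell_K(p,y-x,q)\leq x$.
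\end{lemma}
\begin{proof}
If $x\geq z_K(p)$, then $(p,x)\in Z$ by Observation~\ref{obs:sound}. Conversely, let $(p,x)\sim(p,x+\mu)$ with $\mu>0$, and suppose that $x<z_K(p)$. Lemma~\ref{lem:complete} gives $\ell_K(p,\mu,p)\leq x$. Since $\ell_K(p,0,p)=0$, rule (P1) yields $z_K(p)\leq x$, a contradiction. The second statement now follows from Lemma~\ref{lem:complete} and Observation~\ref{obs:runs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We run the algorithm above and decide whether $(s,x)\sim(t,y)$ as follows. If $x<z_K(s)$, we accept if and only if $\ell_K(s,y-x,t)\leq x$. Otherwise, we accept if and only if $y\geq z_K(t)$ and there is a well-matched path of weight $y-x$ from $s$ to $t$.

\textit{Correctness.} The first case is Lemma~\ref{lem:exact}. The second case follows from Lemma~\ref{lem:exact} and Lemma~\ref{lem:pump}(d).

\textit{Running time.} By Lemma~\ref{lem:size}, each of the $n^2+1$ systems $\R(T_i)$ can be written down in polynomial time. Each costs one energy game by Lemma~\ref{lem:rulestogame}. The test for a well-matched path takes polynomial time by Theorem~\ref{thm:relaxed}.
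\end{proof}

The games do not depend on the two configurations, so one execution serves all queries. It also decides \emph{coverability}, which asks whether $(s,x)\sim(t,y')$ for some $y'\geq y$. If $(s,x)\notin Z$, we look for $(s,\delta,t)\in T_K$ with $\ell_K(s,\delta,t)\leq x$ and $x+\delta\geq y$. If $(s,x)\in Z$, we can pump first, so it suffices to test for any well-matched path from $s$ to $t$.

\section{The Lower Bound}\label{sec:lower}
In this section, we simulate energy games by reachability.

\ThmLower*

The choices of Alice become parallel paths, and the choices of Bob become recursive calls placed one after another. The point to check is that the reverse edges do not create shortcuts.

\paragraph{Construction.}
Consider a finite rule system. For each symbol $X$, we create states $X\vin$ and $X\vout$. For each rule $X\leftarrow_c(Y_1,w_1),\dots,(Y_j,w_j)$, we create fresh states $\kappa$, $u_0,\dots,u_j$, $\alpha_1,\dots,\alpha_j$, $\beta_1,\dots,\beta_j$ and fresh stack symbols $a_1,\dots,a_j$. We add the edges
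\[
X\vin\xrightarrow{-c}\kappa\xrightarrow{+c}u_0,\qquad
u_{i-1}\xrightarrow{w_i}\alpha_i\xrightarrow{a_i}Y_i\vin,\qquad
Y_i\vout\xrightarrow{\bar a_i}\beta_i\xrightarrow{-w_i}u_i,\qquad
u_j\xrightarrow{0}X\vout
\]
for $1\leq i\leq j$, together with their reverses. The \emph{chain} of the rule is the sequence of states
\[
X\vin,\ \kappa,\ u_0,\ \alpha_1,\ \beta_1,\ u_1,\ \dots,\ \alpha_j,\ \beta_j,\ u_j,\ X\vout.
\]

\begin{lemma}\label{lem:simulation}
For every symbol $X$ and $x\in\N$, we have $(X\vin,x)\sim(X\vout,x)$ if and only if $\ell(X)\leq x$.
\end{lemma}
\begin{proof}
A derivation of $\langle X,x\rangle$ gives a run by induction. We follow the chain of the rule at the root. To get from $\alpha_i$ to $\beta_i$, we push $a_i$, follow the run for $\langle Y_i,x+w_i\rangle$, and pop $a_i$.

For the other direction, let the \emph{block} of $X$ consist of $X\vin$, $X\vout$, and the states on the chains of the rules with head $X$. The blocks partition the states. Set $\varphi(\kappa)=-c$ and $\varphi(\alpha_i)=\varphi(\beta_i)=w_i$ in each chain, and $\varphi=0$ elsewhere. Each counter edge $(p,w,q)$ stays in one block and has $w=\varphi(q)-\varphi(p)$.

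For $b\in\Z$, we define an undirected graph $H_{X,b}$. Its vertices are the configurations $(p,b+\varphi(p))$, where $p$ is in the block of $X$ and $b+\varphi(p)\geq0$. Two vertices are adjacent if a counter edge joins their states. In addition, a \emph{bridge} joins $(\alpha_i,b+w_i)$ and $(\beta_i,b+w_i)$ if $\ell(Y_i)\leq b+w_i$. Each configuration lies in exactly one of these graphs. We write $\approx$ for the relation of being connected in one of them.

All edges of $H_{X,x}$ join consecutive states of a chain, and different chains share only their ends. Hence a path from $(X\vin,x)$ to $(X\vout,x)$ traverses the whole chain of some rule. The presence of $\kappa$ gives $x\geq c$, and the bridges show that the premises are derivable at the required levels. Therefore, for all $X$ and $x$,
\begin{equation}\label{eq:chain}
(X\vin,x)\approx(X\vout,x)\quad\Longrightarrow\quad\ell(X)\leq x.
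\end{equation}

It remains to show that $(p,y)\sim(q,y')$ implies $(p,y)\approx(q,y')$. We use induction on the run. Empty runs, counter edges, and concatenations are immediate. Suppose that the run consists of a push edge $(p,a_i,p')$, a run from $(p',y)$ to $(q',y')$, and a pop edge $(q',\bar a_i,q)$. The only edges that push $a_i$ lead from $\alpha_i$ to $Y_i\vin$ and from $\beta_i$ to $Y_i\vout$, and the only edges that pop it are their reverses. So $p',q'\in\{Y_i\vin,Y_i\vout\}$. By induction $(p',y)\approx(q',y')$, and $\varphi(p')=\varphi(q')=0$ forces $y=y'$. If $p'=q'$, then $p=q$ and we are done. Otherwise $\{p,q\}=\{\alpha_i,\beta_i\}$, and $\ell(Y_i)\leq y$ by~\eqref{eq:chain}. Thus a bridge joins $(p,y)$ and $(q,y)$.
\end{proof}

Large weights can be generated with the stack, as noted in~\cite{GMPSZ22}. Appendix~\ref{app:missing} proves the version that we need.

\begin{restatable}{lemma}{LmNormal}\label{lem:normal}
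Reachability in bidirected 1-PVASS reduces in logarithmic space to the special case with two stack symbols, weights in $\{-1,0,+1\}$, and counter value zero at both ends.
\end{restatable}

Theorem~\ref{thm:lower} follows by composing Lemmas~\ref{lem:gametorules}, \ref{lem:simulation}, and~\ref{lem:normal}.

\section{Systems With Integer Counters}\label{sec:integer}
In this section, each counter edge also has a \emph{label} in $\Z^d$, and its reverse has the negated label. The label $\lambda(\pi)$ of a path is the sum of the labels of its counter edges. The reachability problem now asks for a run from $(s,x)$ to $(t,y)$ with a prescribed label $g\in\Z^d$.

\ThmInteger*

Labels do not restrict runs, so $\sim$, $Z$, $T_K$, and $\ell_K$ keep their meaning. We give each rule (R2) the label of its edge, and all other rules the label zero. Again we distinguish whether $(s,x)$ is pumpable.

Outside $Z$, we describe the possible labels by a coset, as is done in~\cite{GMZ22} when there is no nonnegative counter. The additional step is to find the rules that can be used at some reachable level. After that, levels can be ignored.

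\begin{lemma}\label{lem:coset}
Let $(s,x)\notin Z$ and $(s,x)\sim(t,y)$. The labels of the runs from $(s,x)$ to $(t,y)$ form a coset of a subgroup of $\Z^d$. An element of the coset and generators of the subgroup can be computed in polynomial time with an oracle for energy games.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of labels of the runs from $(s,x)$ to itself. Since runs can be concatenated and reversed, $\Lambda$ is a subgroup, and the labels of the runs from $(s,x)$ to $(t,y)$ form a coset $C$ of $\Lambda$.

Let the \emph{visible} configurations be the smallest set that contains $(s,x)$, is closed under $\sim$, and contains $(p',b)$ whenever it contains $(p,b)$ and there is a push edge from $p$ to $p'$. Induction on this definition gives two facts.
\begin{enumerate}
\item[(i)] No visible configuration is in $Z$. This follows from Lemma~\ref{lem:pump}(b) and (c).
\item[(ii)] A run from a visible configuration to itself has its label in $\Lambda$. Indeed, we can enclose it by the run or push edge that leads to this configuration and by its reverse. This does not change the label.
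\end{enumerate}
A derivation of a summary claim is \emph{visible} if its root starts at a visible configuration. In this case all its nodes do. By (i) and Lemma~\ref{lem:exact}, all its summaries then lie in $T_K$. A rule or summary is \emph{active} if it occurs in a visible derivation, or equivalently at the root of one.

\textit{Finding the active rules.}
Let $\rho$ be a rule of type (R1)--(R4) in $\R(T_K)$, with head $(p,\delta,q)$, guard $c$, and premises $(Y_i,w_i)$. Let $\theta$ be the maximum of $c$ and all $\ell_K(Y_i)-w_i$. Then $\rho$ is active if and only if $\theta$ is finite and some $(p,b)$ with $b\geq\theta$ is visible. To test this, we remove the rules (P1) from $\R(T_K)$ and add the rule $[p]\leftarrow_\theta$. In the resulting system, $\langle[s],x\rangle$ is derivable exactly if some $(p,b)$ with $b\geq\theta$ can be reached from $(s,x)$ by push edges and by summary claims derivable in $\R(T_K)$. By (i) and Lemma~\ref{lem:exact}, these steps reach exactly the visible configurations. So one application of Lemma~\ref{lem:rulestogame} decides whether $\rho$ is active.

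\textit{Computing the coset.}
We assign a vector $\zeta(X)$ to each active summary $X$. While there is an active rule $\rho$ whose premises $Y_i$ have vectors and whose head $X$ has none, we set $\zeta(X)=\lambda(\rho)+\sum_i\zeta(Y_i)$. Every active summary has a derivation made of active rules, so it receives a vector. Each vector is zero, an edge label, or a sum of at most two earlier vectors. Hence all vectors have polynomial length. The \emph{defect} of an active rule $\rho$ with head $X$ and premises $Y_i$ is
\[
\lambda(\rho)+\sum_i\zeta(Y_i)-\zeta(X).
\]
Let $\Lambda'$ be the group generated by the defects, and let $X_0=(s,y-x,t)$. We output $\zeta(X_0)+\Lambda'$.

\textit{Correctness.}
By induction, the run described by a visible derivation with root summary $X$ has its label in $\zeta(X)+\Lambda'$. Thus $C\subseteq\zeta(X_0)+\Lambda'$.

For the other inclusion, consider two visible derivations with the same root summary $X=(p,\delta,q)$, at levels $b\leq b'$. Their paths $\pi$ and $\pi'$ are both runs from $(p,b')$ to $(q,b'+\delta)$. Applying (ii) to $\pi$ followed by the reverse of $\pi'$ gives $\lambda(\pi)-\lambda(\pi')\in\Lambda$. So the label modulo $\Lambda$ depends only on $X$, and we call it $\eta(X)\in\Z^d/\Lambda$. An active rule $\rho$ is applied at the root of a visible derivation, and therefore $\eta(X)=\lambda(\rho)+\sum_i\eta(Y_i)$ in $\Z^d/\Lambda$. Following the order of the assignments, we get $\zeta(X)\in\eta(X)$ for every active $X$. Consequently every defect lies in $\Lambda$, and $\zeta(X_0)+\Lambda'\subseteq\eta(X_0)=C$.
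\end{proof}

Inside $Z$, we have to cancel the labels that are collected while pumping.

\begin{lemma}\label{lem:pumplabel}
Let $(s,x),(t,y)\in Z$, and let $\pi$ be a well-matched path of weight $y-x$ from $s$ to $t$. Then there is a run from $(s,x)$ to $(t,y)$ with label $\lambda(\pi)$.
\end{lemma}
\begin{proof}
Let $A$ be a run from $(s,x)$ to $(s,x+\mu)$, and let $B$ be a run from $(t,y)$ to $(t,y+\nu)$, where $\mu,\nu>0$. The well-matched path $F=\bar A^{\nu}\pi B^{\mu}\bar\pi$ leads from $s$ to $s$, has weight zero, and has label $\mu\lambda(B)-\nu\lambda(A)$. Choose $j$ so large that both $F$ and $\pi$ are runs from $(s,x+j\mu\nu)$. Then $A^{j\nu}F^j\pi\bar B^{j\mu}$ is a run from $(s,x)$ to $(t,y)$, and its label is $\lambda(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
We compute $Z$ by Lemma~\ref{lem:exact}. If $(s,x)\notin Z$, the same lemma tells us whether $(s,x)\sim(t,y)$. If not, we reject. Otherwise we test whether $g$ lies in the coset of Lemma~\ref{lem:coset}. This is a system of linear equations over the integers, which can be solved in polynomial time~\cite{KB79}.

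Now let $(s,x)\in Z$. If $(t,y)\notin Z$, we reject by Lemma~\ref{lem:pump}(b). Otherwise, by Lemma~\ref{lem:pumplabel}, we have to decide whether there is a well-matched path from $s$ to $t$ with weight $y-x$ and label $g$. We move the weight of each edge into an extra coordinate of its label and set all weights to zero. The question becomes whether the new system has a run from $(s,0)$ to $(t,0)$ with label $(y-x,g)$. That system has no pumpable configurations, so the first case applies.

Membership in $\mathsf P$ follows from Theorem~\ref{thm:games}, and hardness already holds without counters~\cite{GMZ22}.
\end{proof}

\section{Conclusion}
We showed that bidirected reachability with a stack and a counter is polynomial-time equivalent to energy games, and hence $\mathsf P$-complete. Additional integer counters do not change this. The connection between Dyck reachability and one-player energy games thus extends to two players, with the stack supplying the second player.

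Our reduction solves $n^2+1$ games adaptively, and we did not optimize their size. We leave open whether a single game of nearly linear size suffices. By Theorem~\ref{thm:lower}, a running time of small degree would also give a polynomial time algorithm of small degree for energy games.

\begin{thebibliography}{GMPSZ22}
\small
\bibitem[BC12]{BC12} L.~Brim and J.~Chaloupka. Using strategy improvement to stay alive. \emph{Int. J. Found. Comput. Sci.} 23(3), 2012.
\bibitem[BC25]{BC25} C.~Bizi\`ere and W.~Czerwi\'nski. Reachability in one-dimensional pushdown vector addition systems is decidable. In \emph{STOC}, 2025.
\bibitem[BCDGR11]{BCDGR11} L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, and J.-F.~Raskin. Faster algorithms for mean-payoff games. \emph{Formal Methods Syst. Des.} 38(2), 2011.
\bibitem[BFLMS08]{BFLMS08} P.~Bouyer, U.~Fahrenberg, K.~G.~Larsen, N.~Markey, and J.~Srba. Infinite runs in weighted timed automata with energy constraints. In \emph{FORMATS}, 2008.
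\bibitem[CAHS03]{CAHS03} A.~Chakrabarti, L.~de~Alfaro, T.~A.~Henzinger, and M.~Stoelinga. Resource interfaces. In \emph{EMSOFT}, 2003.
\bibitem[CCP18]{CCP18} K.~Chatterjee, B.~Choudhary, and A.~Pavlogiannis. Optimal Dyck reachability for data-dependence and alias analysis. In \emph{POPL}, 2018.
\bibitem[CDH17]{CDH17} K.~Chatterjee, L.~Doyen, and T.~A.~Henzinger. The cost of exactness in quantitative reachability. In \emph{Models, Algorithms, Logics and Tools}, Springer, 2017.
\bibitem[Com26]{Com26} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. Preprint, arXiv:2612.09645, 2026.
\bibitem[EHL+21]{EHL21} M.~Englert, P.~Hofman, S.~Lasota, R.~Lazi\'c, J.~Leroux, and J.~Straszy\'nski. A lower bound for the coverability problem in acyclic pushdown VAS. \emph{Inf. Process. Lett.} 167, 2021.
\bibitem[FSV23]{FSV23} S.~Forster, A.~Skarlatos, and T.~de~Vos. Fast algorithms for energy games in special cases. arXiv:2307.08442, 2023.
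\bibitem[GMPSZ22]{GMPSZ22} M.~Ganardi, R.~Majumdar, A.~Pavlogiannis, L.~Sch\"utze, and G.~Zetzsche. Reachability in bidirected pushdown VASS. In \emph{ICALP}, 2022. arXiv:2204.11799.
\bibitem[GMZ22]{GMZ22} M.~Ganardi, R.~Majumdar, and G.~Zetzsche. The complexity of bidirected reachability in valence systems. In \emph{LICS}, 2022.
\bibitem[HMR19]{HMR19} L.~H\'elou\"et, N.~Markey, and R.~Raha. Reachability games with relaxed energy constraints. In \emph{GandALF}, 2019. arXiv:1909.07653.
\bibitem[KB79]{KB79} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8(4), 1979.
\bibitem[KP22]{KP22} A.~H.~Kjelstr{\o}m and A.~Pavlogiannis. The decidability and complexity of interleaved bidirected Dyck reachability. In \emph{POPL}, 2022. arXiv:2111.05923.
\bibitem[LZR21]{LZR21} Y.~Li, Q.~Zhang, and T.~Reps. On the complexity of bidirected interleaved Dyck-reachability. In \emph{POPL}, 2021.
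\bibitem[OAI26]{OAI26} OpenAI. Deterministic quasipolynomial-time mean-payoff games. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem[Rep00]{Rep00} T.~Reps. Undecidability of context-sensitive data-dependence analysis. \emph{ACM Trans. Program. Lang. Syst.} 22(1), 2000.
\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app:missing}

\LmGameToRules*
\begin{proof}
Let $G=(V,E,w)$ be the game graph, and set $M=|V|+1$. Define $w'(v,u)=Mw(v,u)+1$, let $W'$ be the largest absolute value of $w'$, and set $B=Mx+|V|W'+1$. The symbols are the vertices. Each vertex $v$ has the rule $v\leftarrow_B$ without premises. A vertex $v$ of Alice has a rule $v\leftarrow(u,w'(v,u))$ for each outgoing edge. A vertex $v$ of Bob has one further rule, with guard zero and a premise $(u,w'(v,u))$ for each outgoing edge. The claim is $\langle s,Mx\rangle$.

Suppose that $e^*(s)\leq x$, and unfold a winning strategy of Alice into a tree. A path $P$ from the root leads to level $Mx+w'(P)=M(x+w(P))+|P|\geq|P|$, where $|P|$ counts edges. So we can cut the tree at depth $B$ and apply the rules without premises there.

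Conversely, suppose that the claim has a derivation, and fix any positional strategy $\tau$ of Bob. Walk from the root to a leaf, following $\tau$ at the vertices of Bob. This gives a path from $s$ that is consistent with $\tau$, along which the level stays nonnegative and ends at $B$ or above. Take a shortest path in $G$ with these properties. It has more than $|V|$ edges by the choice of $B$. Its prefix up to the first repeated vertex has at most $|V|$ edges and ends with a cycle $C$. We have $w'(C)>0$, since otherwise removing $C$ would give a shorter path with the same properties.

From $Mw(C)+|C|>0$ and $|C|<M$, we get $w(C)\geq0$. In the same way, each prefix $P$ up to the end of $C$ satisfies $M(x+w(P))+|P|\geq0$ with $|P|<M$, and hence $x+w(P)\geq0$. So Alice beats $\tau$ with initial energy $x$ by moving to $C$ and repeating it forever. Since $\tau$ was arbitrary, $e^*(s)\leq x$.
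\end{proof}

\LmNormal*
\begin{proof}
Consider the infinite graph $U$ on $Q\times\Gamma^*$. A counter edge $(p,w,q)$ and its reverse join $(p,\sigma)$ and $(q,\sigma)$, with weight $w$ in one direction and $-w$ in the other. A push edge $(p,a,q)$ and its reverse join $(p,\sigma)$ and $(q,\sigma a)$, with weight zero. Runs are the walks in $U$ between vertices with empty stack along which the counter stays nonnegative.

Two changes to $U$ preserve reachability between the old configurations. One is to attach a path that is a dead end. The other is to replace an edge by a path of the same total weight along which the counter is monotone. Indeed, every old run can still be followed. Between consecutive visits to old vertices, a new run either comes back the way it left, with the same counter value, or crosses one replaced edge. Each of the next three steps makes only such changes, apart from creating components without old vertices. Every edge is added together with its reverse.

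First, for the query $(s,x)\sim(t,y)$, we add new states $s_0,t_0$ and the edges $(s_0,x,s)$ and $(t_0,y,t)$. These are dead ends, and the query is equivalent to $(s_0,0)\sim(t_0,0)$.

Second, we remove large weights. For each bit position $j$ up to the length of the largest weight, we create states $I_j$ and $O_j$. A \emph{$j$-call} from $p$ to $q$ is a pair of edges $(p,a,I_j)$ and $(O_j,\bar a,q)$ with a fresh symbol $a$. We add the edge $(I_0,+1,O_0)$. For $j\geq1$, we connect $I_j$ to $O_j$ by two consecutive $(j-1)$-calls through a fresh state. Only the caller's symbol can be popped at $I_j$ or $O_j$. By induction on $j$, a $j$-call therefore appears in $U$ as a path with weights in $\{0,+1\}$ and total weight $2^j$, whose inner vertices have no other neighbors. We replace each edge of weight $w>1$, along with its reverse, by consecutive $j$-calls through fresh states, one for each one-bit $j$ of $w$.

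Third, we encode the stack symbols by distinct binary words of the same positive length. We replace each push edge, along with its reverse, by a path through fresh states that pushes the code of its symbol. An attempt to pop a code that is not on top of the stack gets stuck inside this path, so it only adds a dead end to $U$.

All three steps can be carried out in logarithmic space.
\end{proof}

\end{document}
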